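\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ddiv}{div}
\newcommand{\T}{\mathbb T}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K_\alpha}
\newcommand{\RR}{\mathcal R_\alpha}
\newcommand{\BB}{\mathcal B}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\eps}{\varepsilon}

\title[The Gevrey radius of second-grade fluids]{The exact Gevrey radius and optimal analyticity bounds for the second-grade fluid equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $s>1$ we give an exact formula for the Gevrey-class $s$ radius of solutions to the two and three-dimensional second-grade fluid equations, in terms of the initial datum and the gradient of the flow map. For analytic solutions we prove a lower bound with the optimal exponent, whose constant is independent of time and viscosity. In two dimensions we bound the radius from below by a quantity exponentially small in the Reynolds number. The order of the exponent is optimal for each value of the material parameter, and uniformly in this parameter it is optimal up to the square root of a logarithm. The exact formula also holds for the Euler and damped Euler equations.
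\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the evolution of the radius of analyticity, and of Gevrey-class regularity, under the second-grade fluid equations
\begin{equation}\label{eq:u}
\partial_t(u-\alpha^2\Delta u)-\nu\Delta u+\curl(u-\alpha^2\Delta u)\times u+\nabla p=0,\qquad \ddiv u=0,\qquad u(0)=u_0,
\end{equation}
on $\T^d=(\mathbb R/2\pi\mathbb Z)^d$, $d\in\{2,3\}$. Here $\alpha>0$, $\nu\ge0$, and $u_0\neq0$ is divergence-free with zero mean. We write $\omega=\curl(u-\alpha^2\Delta u)$ and $\Lambda=(-\Delta)^{1/2}$. For $s\geq1$ the Gevrey-class $s$ radius of a function $f$ is
\[
\rho_s(f)=\sup\{\tau\ge0: e^{\tau\Lambda^{1/s}}f\in L^2\},
\]
so that $\rho_1$ is the radius of analyticity.

The model is due to Dunn and Fosdick \cite{DF}. Strong solutions were constructed by Cioranescu and Ouazar \cite{CO}; see also \cite{Bu,PR}. We denote their maximal time of existence by $T^*$, which is infinite if $d=2$. Using the method of Foias and Temam \cite{FT}, Paicu and Vicol \cite{PV} showed that Gevrey regularity persists up to $T^*$. In three dimensions, for data of radius $\tau_0$, they proved
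\begin{equation}\label{eq:PV}
\rho_s(u(t))\ge\frac{\tau_0}{C_0}\exp\Big(-C\int_0^t\|\nabla u\|_{L^\infty}\,dt'\Big).
\end{equation}
Here $C$ is an unspecified constant, and $C_0$ depends on the datum and blows up as $\alpha\to0$ or $\nu\to0$. In two dimensions they found two bounds that are independent of time. The first is $\tau_0\exp(-C_\alpha M_0/\nu)$, where $M_0$ is a Gevrey norm of $\omega_0$ and $C_\alpha$ grows like a power of $1/\alpha$ as $\alpha\to0$. The second is uniform in $\alpha<1$, and for small $\nu$ it is of order $\exp(-C\nu^{-4}\|u_0\|_{H^3}^4)$. We know of no later improvement of these results.

For the Euler equations, persistence of analyticity goes back to Bardos and Benachour \cite{BB}; see also \cite{LO}. Alinhac and M\'etivier \cite{AM} showed that local analyticity is propagated along trajectories. Bounds of the form \eqref{eq:PV}, some with an extra algebraic factor in $t$, are due to Kukavica and Vicol \cite{KV,KV2} and to Cappiello and Nicola \cite{CN}. Closest in spirit to our first theorem is the result of Constantin, Kukavica, and Vicol \cite{CKV} that, for a short time, the Gevrey radius does not decrease in Lagrangian coordinates.

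To state our results, let $X_t$ be the flow map of $u$ and let $F_t=\nabla X_t$. Let $S$ be the symmetric part of $\nabla u$. Measuring square matrices in the operator norm, we set
\[
\sigma(t)=\|S(t)\|_{L^\infty},\qquad M(t)=\exp\int_0^t\sigma(t')\,dt',\qquad\text{so that}\quad \|F_t^{\pm1}\|_{L^\infty}\le M(t).
\]
For an invertible matrix $G$, we denote by $\rho_s(f;x,G)$ the local radius of $z\mapsto f(x+Gz)$ at $z=0$ (see Section~\ref{sec:norms}). Finally, $\GG_{s,\tau}$ is the Banach space of real divergence-free fields of zero mean with the norm
\[
\|u\|_{s,\tau}=\sum_k|k|^4e^{\tau|k|^{1/s}}|\hat u_k|.
\]

\begin{theorem}[The Gevrey case]\label{thm:gevrey}
Let $d\in\{2,3\}$, $s>1$, and $\rho_s(u_0)>0$. For all $t<T^*$, all $a\in\T^d$, and all invertible $G$,
\begin{equation}\label{eq:law}
\rho_s\big(u(t);X_t(a),F_t(a)G\big)=\rho_s(u_0;a,G).
\end{equation}
Consequently
\begin{equation}\label{eq:formula}
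\rho_s(u(t))=\min_{a\in\T^d}\rho_s\big(u_0;a,F_t(a)^{-1}\big),
\end{equation}
and
\begin{equation}\label{eq:twosided}
\rho_s(u_0)\,\|F_t^{-1}\|_{L^\infty}^{-1/s}\le\rho_s(u(t))\le\rho_s(u_0)\,\|F_t\|_{L^\infty}^{1/s}.
\end{equation}
For each $\tau_0>0$ there is a residual set of data in $\GG_{s,\tau_0}$ for which
\begin{equation}\label{eq:generic}
\rho_s(u(t))=\tau_0\,\|F_t^{-1}\|_{L^\infty}^{-1/s}\qquad\text{for all }\alpha>0,\ \nu\ge0,\ 0\le t<T^*.
\end{equation}
\end{theorem}

In particular $\rho_s(u(t))\ge\rho_s(u_0)M(t)^{-1/s}$. Thus for $s>1$ the bound \eqref{eq:PV} holds with $C_0=1$ and $C=1/s$, and with the strain in place of the full gradient.

\begin{theorem}[The analytic case]\label{thm:analytic}
Let $u_0\in\GG_{1,\tau_0}$ with $\|u_0\|_{1,\tau_0}\le Q\|u_0\|_{L^2}$. The following hold for all $\nu\ge0$ and $t<T^*$.
\begin{enumerate}
\item[(i)] If $d\in\{2,3\}$, then $\rho_1(u(t))\ge \tau_0C_0^{-1}M(t)^{-1}$, with $C_0=C_0(\alpha,\tau_0,Q)$.
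\item[(ii)] If $d=2$, $\alpha\le1$, and $\eta>0$, then $\rho_1(u(t))\ge \tau_0C_0^{-1}M(t)^{-1-\eta}$, with $C_0=C_0(\eta,\tau_0,Q)$.
\end{enumerate}
The bound in (i) is false if $M(t)^{-1}$ is replaced by $M(t)^{-\theta}$ with $\theta<1$.
\end{theorem}

In two dimensions $M$ is controlled by the Reynolds number $\Rey=\|\omega_0\|_{L^2}/\nu$, where $\T^2$ is given total measure one.

\begin{theorem}[The two-dimensional case]\label{thm:2d}
Let $d=2$, $\alpha,\nu>0$, and let $u_0$ be smooth. With a universal constant $C$,
\begin{equation}\label{eq:strain}
\int_0^\infty\|\nabla u\|_{L^\infty}\,dt\le\mathcal L:=C\,\Rey\,\sqrt{\log\big(e+\min\{\Rey,1/\alpha\}\big)}.
\end{equation}
Hence, for all $t\ge0$,
\begin{align*}
e^{-\mathcal L/s}\rho_s(u_0)\le\rho_s(u(t))&\le e^{\mathcal L/s}\rho_s(u_0)&&\text{if $s>1$ and $\rho_s(u_0)>0$},\\
\rho_1(u(t))&\ge c(\tau_0,Q)\,e^{-2\mathcal L}&&\text{if $\alpha\le1$ and $u_0$ is as in Theorem~\ref{thm:analytic}}.
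\end{align*}
Conversely, let $s\ge1$ and $\alpha,\nu,\tau_0,U>0$. Every neighborhood in $\GG_{s,\tau_0}$ of the Taylor--Green field $\bar u_0=U(-\sin x_1\cos x_2,\cos x_1\sin x_2)$ contains a datum for which
\begin{equation}\label{eq:upper}
\inf_{t\ge0}\rho_s(u(t))\le2\tau_0\,e^{-\Rey/(2s)}.
\end{equation}
\end{theorem}

For each fixed $\alpha$, the logarithm of the worst-case radius is therefore of order exactly $-\Rey$. Uniformly in $\alpha$, the exponent $\nu^{-4}$ of \cite{PV} is reduced to $\nu^{-1}\sqrt{\log(1/\nu)}$, and \eqref{eq:upper} shows that it cannot be reduced below $\nu^{-1}$. We have not been able to decide whether the remaining factor $\sqrt{\log(1/\nu)}$ is necessary. We also do not obtain an exact formula for $s=1$, and in three dimensions our constant for $s=1$ depends on $\alpha$.

The proofs estimate the derivatives order by order, as in \cite{AM,CN,CKV}. For $s>1$ we evaluate the Eulerian derivatives on a frame carried by the flow, an idea related to Chemin's striated regularity \cite{Ch}. This cancels the only commutator term that is large enough to change the radius. The frame is used only as a weight, so we need no Gevrey bounds for the flow map.

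\section{Preliminaries}

The torus carries the normalized Lebesgue measure, and $\|\cdot\|_p$ is the $L^p$ norm. We write $(\nabla u)_{lm}=\partial_mu_l$, and $\BB(x,r)$ is the ball of center $x$ and radius $r$.

\subsection{Dyadic decompositions}
We use the standard Littlewood--Paley blocks $\Delta_\ell$, with nonnegative symbols supported in $|k|\sim2^\ell$, and Bernstein's inequalities \cite[Chapter 2]{BCD}. A function of zero mean satisfies $f=\sum_{\ell\ge-1}\Delta_\ell f$. Bernstein's inequalities follow from Young's inequality, so they hold with the same constants for functions with values in any Euclidean space.

\subsection{Gevrey radii}\label{sec:norms}
Let $D^nf$ be the tensor of all derivatives $\partial_{i_1}\cdots\partial_{i_n}f$, with the Euclidean norm. Thus $\|D^nf\|_2=\|\Lambda^nf\|_2$. For an invertible matrix $G$, let $D^n_Gf$ be the tensor with components $D^nf[Ge_{i_1},\dots,Ge_{i_n}]$. If $G$ depends on $x$, it is \emph{not} differentiated in this expression. Pointwise we have
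\begin{equation}\label{eq:frames}
|D^n_{GH}f|\le|H|^n|D_G^nf|.
\end{equation}
Define
\[
q_s(f;x,G)=\lim_{r\to0}\ \limsup_{n\to\infty}\Big(\frac{\|D_G^nf\|_{L^2(\BB(x,r))}}{n!^s}\Big)^{1/n},\qquad \rho_s(f;x,G)=s\,q_s(f;x,G)^{-1/s}.
\]
Then $q_s$ is homogeneous of degree one in $G$, and
\begin{equation}\label{eq:qmon}
q_s(f;x,GH)\le|H|\,q_s(f;x,G).
\end{equation}
The global radius satisfies
\begin{equation}\label{eq:global}
\Big(\frac s{\rho_s(f)}\Big)^s=\limsup_{n\to\infty}\Big(\frac{\|D^nf\|_2}{n!^s}\Big)^{1/n}=\max_xq_s(f;x,I).
\end{equation}
For the first equality, use $\eta e^{(1-\eta)z}\le\sup_nz^n/n!\le e^z$ with $0<\eta<1$ and $z=(|k|/\lambda)^{1/s}$. The second follows from a finite covering of $\T^d$ and the upper semicontinuity of $q_s$ in $x$.

\subsection{Vorticity formulation}
Let $J_\alpha=(I-\alpha^2\Delta)^{-1}$ and $\RR=-\Delta J_\alpha=\alpha^{-2}(I-J_\alpha)$. The operator $J_\alpha$ is the convolution with an even probability density. We have
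\begin{equation}\label{eq:w}
\partial_t\omega+u\cdot\nabla\omega+\nu\RR\omega=\omega\cdot\nabla u,\qquad u=\KK\omega:=\curl(-\Delta)^{-1}J_\alpha\omega,
\end{equation}
where the term $\omega\cdot\nabla u$ is absent if $d=2$. Note that $\rho_s(u)=\rho_s(\omega)$. We use the standard facts that smooth data give solutions which are smooth on $[0,T^*)$, and that $\|\omega\|_2$ is unbounded on this interval if $T^*<\infty$.

\section{The three-dimensional case}

Unless stated otherwise, everything in this section holds for $d=2$ as well.

\subsection{Analytic data}
The following two lemmas are proved in the Appendix. The first involves only finitely many derivatives, so it applies directly to the smooth solution.

\begin{lemma}\label{lem:majorant}
Let $2\le p<\infty$, $s\ge1$, $K\ge1$, and $N\ge1$. Put $b_j=\|D^ju\|_\infty$ and $z_n=\|D^n\omega\|_p$. If $d=2$, one may instead put $z_n=\|D^{n+1}\omega\|_p$. Define
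\[
E=\sum_{n=0}^Nz_n\frac{\tau^n}{n!^s},\qquad \eps=\sum_{j=1}^Nb_{j+1}\frac{\tau^j}{j!^s},
\]
where $\tau(t)>0$ solves $\dot\tau=-K(\sigma+\eps)\tau$. Then, with $\gamma=c_p\nu/(1+\alpha^2)$ and $c_p>0$,
\begin{equation}\label{eq:majorant}
\tau(t)^{1/K}E(t)\le\tau(0)^{1/K}E(0)\,e^{-\gamma t},\qquad t<T^*.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:time}
Let $\|u_0\|_2=1$, $\|u_0\|_{1,\tau_0}\le Q$, and $\beta>0$. Then
\[
\int_0^{T^*}M(t)^{-\beta}e^{-\gamma t}\,dt\le C(\beta,p,Q,\alpha)\qquad\text{for all }\nu\geq0.
\]
If $d=2$ and $\alpha\le1$, the constant is independent of $\alpha$.
\end{lemma}

Take $p=6$, $K=1$, and $z_n=\|D^n\omega\|_6$. Since $\KK$ has order $-3$ and $d/p\le1/2$, Bernstein's inequalities give
\begin{equation}\label{eq:bern}
\|\Delta_\ell D^{m+n}u\|_\infty\le C_\alpha2^{\ell(m-5/2)}z_n,\qquad m\in\{2,3\},\ n\ge0.
\end{equation}
In particular $b_{j+1}\le C_\alpha z_{j-1}$, so that $\eps\le C_\alpha\tau E\le C_\alpha\tau(0)E(0)$.

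If $\rho_s(u_0)>0$ and $\tau(0)$ is small, then $E(0)$ is bounded uniformly in $N$. Hence $\tau$ is bounded from below on compact time intervals, uniformly in $N$. We recover the persistence of Gevrey regularity from \cite{PV}: for every $s\geq1$ and $T<T^*$,
\begin{equation}\label{eq:persist}
\sup_{t\le T}\|D^nu(t)\|_2\le C_T^{n+1}n!^s,\qquad n\ge0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}(i)]
By the scaling $u\mapsto\lambda u(\lambda t,x)$, $\nu\mapsto\lambda\nu$, we may assume $\|u_0\|_2=1$. Below, $C$ depends only on $\alpha,\tau_0,Q$. Keep the above choices, with $s=1$ and $\tau(0)=\tau_0$. Then $E(0)\le\sum_ke^{\tau_0|k|}|\hat\omega_{0,k}|\le C$, so $\tau E\le Ce^{-\gamma t}$.

Since $\Delta u=2\ddiv S$, we have $\|\Delta_\ell D^2u\|_\infty\le C2^\ell\sigma$. Together with \eqref{eq:bern} this gives
\begin{align*}
b_2&\le C\sum_\ell\min\{2^\ell\sigma,\,2^{-\ell/2}z_0\}\le C\sigma^{1/3}z_0^{2/3},\\
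b_{j+1}&\le C\sum_\ell\min\{2^{\ell/2}z_{j-2},\,2^{-\ell/2}z_{j-1}\}\le C(z_{j-2}z_{j-1})^{1/2},\qquad j\ge2.
\end{align*}
By the Cauchy--Schwarz inequality, the bound on $\tau E$, and $\tau\le\tau_0$,
\[
\eps\le C\tau\sigma^{1/3}E^{2/3}+C\tau^{3/2}E\le C\tau^{1/3}(\sigma+e^{-\gamma t}).
\]
Since $\frac d{dt}(\tau M)=-\eps\tau M$, it follows that
\[
\frac d{dt}(\tau M)^{-1/3}\le CM^{-1/3}(\sigma+e^{-\gamma t}).
\]
Now $\int M^{-1/3}\sigma\,dt\le3$, and the other term is integrable by Lemma~\ref{lem:time}. Hence $\tau\ge\underline\tau:=\tau_0/(C_0M)$, with $C_0$ independent of $N$, $\nu$, and $t$. Therefore $\sum_{n\le N}z_n\underline\tau^n/n!\le C/\underline\tau$ for all $N$, and \eqref{eq:global} gives $\rho_1(u(t))\ge\underline\tau(t)$.
\end{proof}

\subsection{Gevrey data}
Since $J_\alpha\omega=\curl u$, equation \eqref{eq:w} is the case $c_2=-c_1=\nu/\alpha^2$ of
\begin{equation}\label{eq:gen}
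(\partial_t+u\cdot\nabla)\omega=\omega\cdot\nabla u+c_1\omega+c_2\curl u,\qquad \omega=(I-\alpha^2\Delta)\curl u,\qquad \ddiv u=0.
\end{equation}
In this subsection we allow any $c_1,c_2\in\mathbb R$ and $\alpha\ge0$. This class of equations is invariant under the time reversal $u\mapsto-u(T-t)$, which changes the signs of $c_1$ and $c_2$.

\begin{proposition}\label{prop:frame}
Let $s>1$, and let $u$ be a smooth solution of \eqref{eq:gen} on $[0,T]$ satisfying \eqref{eq:persist}. Let $G(t,x)$ be a smooth field of invertible matrices with $(\partial_t+u\cdot\nabla)G=(\nabla u)G$. Put
\[
A_n(t)=n!^{-s}\|D_G^n\omega(t)\|_2,\qquad B_n(t)=n!^{-s}\|D^n_Gu(t)\|_2 .
\]
Then
\[
\limsup_{n\to\infty}\,\sup_{t\le T}B_n(t)^{1/n}\le\lambda_0:=\limsup_{n\to\infty}A_n(0)^{1/n}.
\]
\end{proposition}

\begin{proof}
Constants may depend on $u,G,T$ and on the parameters chosen below, but not on $n$ or $t$. Let $A_n^\infty,B_n^\infty$ be defined like $A_n,B_n$, using $L^\infty$ norms. The next lemma is proved in the Appendix.

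\begin{lemma}\label{lem:frame}
For $n\ge1$ and $m=n+1$ we have
\begin{gather}
\dot A_n\le CA_n+Cm^sB_m+Cm^s\sum_{i=2}^m\binom mi^{1-s}P_i,\qquad P_i=\min\{B_i^\infty A_{m-i},\,B_iA_{m-i}^\infty\},\label{eq:evol}\\
m^sB_m\le C(A_n+nB_n),\label{eq:ell}\\
A_n^\infty\le Cn^C(A_n+A_{n+1}+A_{n+2}),\qquad B_n^\infty\le Cn^C(B_n+B_{n+1}+B_{n+2}).\label{eq:sob}
\end{gather}
\end{lemma}

Let $\mu>0$ range in a bounded set, and put $\beta_n=n^s\mu^nB_n$. By \eqref{eq:ell} we have $\beta_{n+1}\le C\mu^nA_n+Cn^{1-s}\beta_n$. Since $s>1$, the last coefficient is at most $1/2$ for large $n$. By induction,
\begin{equation}\label{eq:BA}
(n+1)^s\mu^{n+1}B_{n+1}(t)\le C\Big(1+\max_{l\le n}\mu^lA_l(t)\Big),\qquad n\ge0.
\end{equation}
Let $\lambda_*=\limsup_n\sup_tA_n(t)^{1/n}$, which is finite by \eqref{eq:persist}. From \eqref{eq:BA} and \eqref{eq:sob},
\begin{equation}\label{eq:crude}
A_n+B_n+A_n^\infty+B_n^\infty\le C_\lambda\lambda^n\qquad\text{for every }\lambda>\lambda_*.
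\end{equation}
It therefore suffices to prove that $\lambda_*\le\lambda_0$.

Suppose that $\lambda_*>\lambda_0$. Fix $\theta\in(0,1/4]$ with $\theta^{s-1}\le1/8$. Then choose $\mu_0>0$ and $\eta>0$ such that
\[
\mu_0\lambda_0<1<e^{\eta T}<\mu_0\lambda_*<\min\{2,2^{(s-1)\theta}\}.
\]
Set
\[
\mu(t)=\mu_0e^{-\eta t},\qquad y_n=\mu^nA_n,\qquad H_n=1+\max_{l\le n}\sup_{t\le T}y_l(t).
\]
We multiply the sum in \eqref{eq:evol} by $\mu^m$ and split it into three ranges, using $\binom mi\ge(m/i)^i$.

\emph{The range $2\le i\le\theta m$.} By \eqref{eq:crude} with $\lambda=2\lambda_*$ we have $\mu^mP_i\le C4^iH_n$. Also $\binom mi^{1-s}\le(i/m)^{2(s-1)}8^{2-i}$. These terms contribute at most
\[
Cm^{2-s}H_n\sum_ii^{2(s-1)}2^{-i}\le Cm^{2-s}H_n.
\]

\emph{The range $l:=m-i\le\theta m$.} Here $i\ge m/2$, so \eqref{eq:BA} and \eqref{eq:crude} give $m^s\mu^mP_i\le C4^lH_n$. Since $\binom ml^{1-s}\le8^{-l}$, these terms contribute at most $CH_n$.

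\emph{The range $\theta m<i<(1-\theta)m$.} Here $\binom mi\ge2^{\theta m}$. Use \eqref{eq:crude} with some $\lambda>\lambda_*$ such that $\mu_0\lambda<2^{(s-1)\theta}$. These terms contribute at most
\[
Cm^{s+1}\big(2^{-(s-1)\theta}\mu_0\lambda\big)^m\le C.
\]

The first two terms in \eqref{eq:evol} are controlled by the definition of $H_n$ and by \eqref{eq:BA}. As $\mu$ is bounded from below, we obtain
\[
\dot y_n+\eta ny_n\le C(1+n^{2-s})H_n.
\]
Moreover $\sup_ny_n(0)<\infty$, because $\mu_0\lambda_0<1$. Hence there is $n_0$ such that
\[
\sup_{t\le T}y_n\le C+\frac C\eta\,(n^{-1}+n^{1-s})H_n\le C+\frac12H_n\qquad\text{for } n\ge n_0.
\]
Thus $H_N\le\max\{H_{n_0},1+C+H_N/2\}$ for every $N\ge n_0$, so $H_N$ is bounded. This gives $\lambda_*\le e^{\eta T}/\mu_0$, contrary to the choice of $\mu_0$ and $\eta$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:law}--\eqref{eq:twosided}]
Suppose that $q_s(u_0;a,G_0)<1$. Then there are $r>0$ and $\lambda<1$ such that $\|D^n_{G_0}u_0\|_{L^2(\BB(a,r))}\le C\lambda^nn!^s$. Since $\omega_0$ involves at most three derivatives of $u_0$, we get
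\[
\|D^n_{G_0}\omega_0\|_{L^2(\BB(a,r))}\le Cn!^s.
\]
Because $\rho_s(u_0)>0$, there is $\delta\in(0,1)$ with $\delta^n\|D^n_{G_0}\omega_0\|_2\le Cn!^s$. Choose a smooth function $0<\phi\le1$ with $\phi(a)=1$ and $\phi\le\delta$ outside $\BB(a,r)$, and define
\[
G(t,X_t(b))=\phi(b)F_t(b)G_0,\qquad b\in\T^d.
\]
Proposition~\ref{prop:frame} applies to this field, with $\lambda_0\le1$. By \eqref{eq:frames} and the continuity of $G(t,\cdot)$ at $X_t(a)$, we conclude that $q_s(u(t);X_t(a),F_t(a)G_0)\le1$.

By homogeneity we have shown that
\[
q_s(u(t);X_t(a),F_t(a)G_0)\le q_s(u_0;a,G_0)
\]
for every $G_0$. The same inequality for the time-reversed solution is the opposite inequality, which proves \eqref{eq:law}. Taking $G=F_t(a)^{-1}$ and using \eqref{eq:global} gives \eqref{eq:formula}. Finally, \eqref{eq:twosided} follows from \eqref{eq:formula} and \eqref{eq:qmon}.
\end{proof}

\subsection{Generic data}
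\begin{proof}[Proof of \eqref{eq:generic}]
Let $q_0=(s/\tau_0)^s$. Every $u_0\in\GG_{s,\tau_0}$ satisfies $q_s(u_0;a,G)\le q_0|G|$. By \eqref{eq:formula}, it suffices to show that for a residual set of data equality holds for all $a$ and $G$.

If equality fails for some $(a,G)$, then by \eqref{eq:frames} there are a rational ball $\BB$, a rational invertible matrix $G'$, and a rational number $0<\lambda<q_0|G'|$ such that
\begin{equation}\label{eq:BS}
\sup_n\ \lambda^{-n}n!^{-s}\|D^n_{G'}u_0\|_{L^2(\BB)}<\infty.
\end{equation}
Fix such a triple. Let $\xi$ be a unit vector with $|G'^T\xi|=|G'|$. Choose $k=k_n\in\mathbb Z^d$ with $k/|k|\to\xi$ and $|k|/(sn/\tau_0)^s\to1$. For a unit vector $v\perp k$, the field
\[
f_n=|k|^{-4}e^{-\tau_0|k|^{1/s}}\cos(k\cdot x)\,v
\]
has norm one in $\GG_{s,\tau_0}$. By Stirling's formula,
\[
\big(\lambda^{-n}n!^{-s}\|D^n_{G'}f_n\|_{L^2(\BB)}\big)^{1/n}\to q_0|G'|/\lambda>1.
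\]
So the continuous seminorms in \eqref{eq:BS} are not uniformly bounded. By the Banach--Steinhaus theorem, \eqref{eq:BS} holds only on a meager set. There are countably many triples, and none of them involves $\alpha$, $\nu$, or $t$. This completes the proof of Theorem~\ref{thm:gevrey}.
\end{proof}

\begin{remark}
For the data in \eqref{eq:generic}, a finite blow-up time forces $\liminf_{t\to T^*}\rho_s(u(t))=0$. Indeed, otherwise $F_t^{-1}$ is bounded, and so is $F_t$ since $\det F_t=1$. The identity $\partial_t(F_t^{-1}\,\omega\circ X_t)=-\nu F_t^{-1}(\RR\omega)\circ X_t$ and Gr\"onwall's inequality then bound $\|\omega\|_2$.
\end{remark}

\section{The two-dimensional case}

\subsection{Analytic data with $\alpha$ small}
\begin{proof}[Proof of Theorem~\ref{thm:analytic}(ii)]
Normalize $\|u_0\|_2=1$. Let $K=1+\eta$, and choose $p$ so large that $\theta=1-2/p$ exceeds $1/K$. Put $\beta=\theta-1/K$. We apply Lemma~\ref{lem:majorant} with $s=1$, $\tau(0)=\tau_0$, and $z_n=\|D^{n+1}\omega\|_p$. Then $E(0)\le2Q$. Below, $C$ depends only on $\eta,\tau_0,Q$.

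Since $J_\alpha$ is a contraction on $L^p$, for $j\ge1$ we have
\[
b_{j+1}\le C\sum_\ell\min\{2^{\ell(1-\theta)}z_{j-1},\,2^{-\ell\theta}z_j\}\le Cz_{j-1}^\theta z_j^{1-\theta}.
\]
H\"older's inequality and \eqref{eq:majorant} give $\eps\le C\tau^\theta E\le C\tau^\beta e^{-\gamma t}$. Therefore
\[
\frac d{dt}(\tau M^K)^{-\beta}=\beta K\eps\,(\tau M^K)^{-\beta}\le CM^{-K\beta}e^{-\gamma t}.
\]
By Lemma~\ref{lem:time} we get $\tau\ge\tau_0/(C_0M^K)$, uniformly in $N$. We conclude as in part (i).
\end{proof}

\subsection{Dependence on the Reynolds number}
The low frequencies are treated as in the Brezis--Gallouet inequality \cite{BG}. The high frequencies are treated by the usual dyadic estimate for transport-diffusion equations \cite[Chapter 3]{BCD}.

\begin{proof}[Proof of \eqref{eq:strain}]
Let $r(k)=|k|^2/(1+\alpha^2|k|^2)$ be the symbol of $\RR$, and let $r_1=1/(1+\alpha^2)$. Put
\[
W=\sum_{k\ne0}|k|^{-2}r(k)|\hat\omega_k|\ge\|\nabla u\|_\infty,\qquad h^2=\sum_{k\neq0}r(k)|\hat\omega_k|^2.
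\]
We have $\frac12\frac d{dt}\|\omega\|_2^2=-\nu h^2$ and $h\ge\sqrt{r_1}\|\omega\|_2$. Hence $\nu\sqrt{r_1}\,h\le-\frac d{dt}\|\omega\|_2$, and $\sqrt{r_1}\int_0^\infty h\,dt\le\Rey$.

Fix $L\ge1$ and $T<\infty$. By the Cauchy--Schwarz inequality, the modes $|k|\le L$ contribute to $\int_0^TW\,dt$ at most
\[
\Rey\,\Big(\sum_{0<|k|\le L}\frac{1+\alpha^2}{|k|^2(1+\alpha^2|k|^2)}\Big)^{1/2}\le C\,\Rey\sqrt{\log(e+\min\{L,1/\alpha\})}.
\]

For the remaining modes, let $\varphi_\ell$ be the kernel of $\Delta_\ell$ on $\mathbb R^2$. Since $\ddiv u=0$,
\[
[\Delta_\ell,u\cdot\nabla]\omega(x)=\int\nabla\varphi_\ell(x-y)\cdot(u(y)-u(x))\,\omega(y)\,dy.
\]
The $L^2$ norm of this commutator is at most $CW\|\omega_0\|_2$. Thus
\[
\frac d{dt}\|\Delta_\ell\omega\|_2+c\,\nu\, r(2^\ell)\|\Delta_\ell\omega\|_2\le CW\|\omega_0\|_2,
\]
and so
\[
r(2^\ell)\int_0^T\|\Delta_\ell\omega\|_2\,dt\le C\,\Rey\Big(1+\int_0^TW\,dt\Big).
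\]
The block $\Delta_\ell\omega$ contributes at most $C2^{-\ell}r(2^\ell)\|\Delta_\ell\omega\|_2$ to $W$. Summing over the blocks that meet $\{|k|>L\}$, we find
\[
\int_0^TW\,dt\le C\,\Rey\sqrt{\log(e+\min\{L,1/\alpha\})}+\frac{C_1\Rey}L\Big(1+\int_0^TW\,dt\Big).
\]
Choose $L=1+2C_1\Rey$, absorb the last integral, and let $T\to\infty$.
\end{proof}

Since $M(t)\le e^{\mathcal L}$, the bounds on the radius that follow \eqref{eq:strain} are consequences of \eqref{eq:twosided} and of Theorem~\ref{thm:analytic}(ii) with $\eta=1$.

\subsection{Optimality}
For $s=1$ we have the following substitute for \eqref{eq:generic}. Its proof, given in the Appendix, uses high-frequency perturbations as in the geometric optics approach to fluid instability \cite{FV}.

\begin{lemma}\label{lem:packet}
Let $d=2$, $\alpha,\tau_0,T>0$, and $\nu\ge0$. For every $s\ge1$, the quantities $M(T)$ and $\|F_T^{-1}\|_\infty$ are continuous functions of $u_0\in\GG_{s,\tau_0}$. For a residual set of data in $\GG_{1,\tau_0}$,
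\[
\rho_1(u(T))\le\tau_0\|F_T^{-1}\|_\infty^{-1}.
\]
\end{lemma}

\begin{proof}[Proof of \eqref{eq:upper} and of the last assertion of Theorem~\ref{thm:analytic}]
The solution with the Taylor--Green datum is $\bar u=e^{-\gamma_0t}\bar u_0$, where $\gamma_0=2\nu/(1+2\alpha^2)$. Its strain is
\[
\bar S=Ue^{-\gamma_0t}\cos x_1\cos x_2\ \mathrm{diag}(-1,1).
\]
The origin is a stagnation point, and $\nabla\bar u=\bar S$ there. Hence
\[
\|\bar F_T^{-1}\|_\infty=\bar M(T)=\exp\Big(U\int_0^Te^{-\gamma_0t}\,dt\Big).
\]
By \eqref{eq:generic} and Lemma~\ref{lem:packet}, for each $s\geq1$ and $T>0$ there are data $u_0^j\to\bar u_0$ in $\GG_{s,\tau_0}$ such that
\begin{equation}\label{eq:sharp}
M^j(T)\to\bar M(T),\qquad \limsup_{j\to\infty}\rho_s(u^j(T))\le\tau_0\,\bar M(T)^{-1/s}.
\end{equation}
Since $\|\bar\omega_0\|_2=(1+2\alpha^2)U$, for $\nu>0$ we have $\log\bar M(\infty)=U/\gamma_0=\overline{\Rey}/2$. Taking $T$ large and then $j$ large proves \eqref{eq:upper}.

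Next fix $\alpha,\tau_0,U$ and take $s=1$. We can make $\bar M(T)$ arbitrarily large by taking $\nu$ small (or zero) and $T$ large, while $Q$ stays bounded near $\bar u_0$. Thus \eqref{eq:sharp} rules out every exponent $\theta<1$ in Theorem~\ref{thm:analytic}(i). The same examples serve for $d=3$, as solutions independent of $x_3$.
\end{proof}

\section{Applications to the damped Euler equations}

For $\nu\ge0$ and $d\in\{2,3\}$, consider
\begin{equation}\label{eq:euler}
\partial_t\omega+\nu\omega+u\cdot\nabla\omega=\omega\cdot\nabla u,\qquad\omega=\curl u,\qquad\ddiv u=0.
\end{equation}
The case $\nu=0$ is the Euler system.

\begin{theorem}
All the conclusions of Theorem~\ref{thm:gevrey} hold for \eqref{eq:euler}, on the maximal interval of existence of the smooth solution.
\end{theorem}

\begin{proof}
The system is \eqref{eq:gen} with $\alpha=0$, $c_1=-\nu$, and $c_2=0$. So the proof of Theorem~\ref{thm:gevrey} applies once \eqref{eq:persist} is known. By \cite{KV}, a smooth Euler solution on $\T^3$ with a Gevrey-class $s$ datum satisfies \eqref{eq:persist} on every compact subinterval of its interval of existence. This includes planar solutions. For $\nu>0$, write $u(t)=e^{-\nu t}v((1-e^{-\nu t})/\nu)$, where $v$ solves the Euler equations.
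\end{proof}

\begin{remark}
Here the hypothesis $s>1$ is necessary. Consider the shear solution of the Euler equations (cf.~\cite{DM,BT,KV2})
\[
u=(\sin x_2,\,0,\,g(x_1-t\sin x_2)),\qquad g(y)=\sum_{n\ge1}n^{-3}e^{-\tau_0n}\sin ny.
\]
Then $\rho_1(u_0)=\tau_0$, and $M(1)$ is bounded independently of $\tau_0$. If $x_2=iy$ with $\sinh y=\tau_0$, the Fourier coefficients in $x_1$ of $u_3(1)$ do not decay exponentially. Hence $\rho_1(u(1))\le\operatorname{arsinh}\tau_0$, which violates \eqref{eq:twosided} for large $\tau_0$.
\end{remark}

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:majorant}}
We first show that every $f$ of zero mean, with values in a Euclidean space, satisfies
\begin{equation}\label{eq:diss}
\int\RR f\cdot|f|^{p-2}f\ge\frac{c_p}{1+\alpha^2}\|f\|_p^p.
\end{equation}
Let $V(v)=|v|^{p/2-1}v$. We use the elementary inequalities
\[
c|v-w|^p\le|V(v)-V(w)|^2\le C(v-w)\cdot(|v|^{p-2}v-|w|^{p-2}w).
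\]
Their constants depend only on $p$, since only the plane spanned by $v,w$ is involved. Denoting the kernel of $J_\alpha$ by the same symbol, we have
\[
\int\RR f\cdot g=\frac1{2\alpha^2}\iint J_\alpha(x-y)\,(f(x)-f(y))\cdot(g(x)-g(y))\,dx\,dy.
\]
So the left side of \eqref{eq:diss} is at least $c\int\RR V(f)\cdot V(f)$. By Plancherel's theorem,
\[
\int\RR V(f)\cdot V(f)\ge\frac1{2(1+\alpha^2)}\iint|V(f(x))-V(f(y))|^2\ge\frac c{1+\alpha^2}\iint|f(x)-f(y)|^p.
\]
Jensen's inequality in $y$ now gives \eqref{eq:diss}.

Apply $D^n$ to \eqref{eq:w} and take the scalar product with $|D^n\omega|^{p-2}D^n\omega$. By the Leibniz rule, $D^n(u\cdot\nabla\omega)-u\cdot\nabla D^n\omega$ is a sum over the nonempty subsets of the $n$ indices. A subset of size $i$ gives a tensor of norm at most $|D^iu||D^{n+1-i}\omega|$. For $i=1$ this tensor is obtained by letting $\nabla u$ act on one index of $D^n\omega$. Only $S$ survives in the scalar product, so each of these $n$ terms contributes at most $\sigma|D^n\omega|^p$.

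Similarly, in $D^n(\omega\cdot\nabla u)$ a subset of size $i-1\geq1$ gives a tensor of norm at most $|D^iu||D^{n+1-i}\omega|$, and the empty subset contributes at most $\sigma|D^n\omega|^p$. Using $\binom ni+\binom n{i-1}=\binom{n+1}i$ and \eqref{eq:diss}, we get
\begin{equation}\label{eq:zn}
\dot z_n+\gamma z_n\le(n+1)\sigma z_n+\sum_{j=1}^n\binom{n+1}{j+1}b_{j+1}z_{n-j}.
\end{equation}
If $d=2$ there is no stretching term, and the computation with $n+1$ derivatives gives \eqref{eq:zn} for $z_n=\|D^{n+1}\omega\|_p$ as well.

For $l=n-j$ we have
\[
\binom{n+1}{j+1}\frac{j!^s\,l!^s}{n!^s}=\frac{n+1}{j+1}\binom nj^{1-s}\le l+1.
\]
Multiplying \eqref{eq:zn} by $\tau^n/n!^s$ and summing over $n\le N$ therefore yields
\[
\dot E+\gamma E\le\Big(\frac{\dot\tau}\tau+\sigma+\eps\Big)\sum_{n\le N}nz_n\frac{\tau^n}{n!^s}+(\sigma+\eps)E\le-\frac{\dot\tau}{K\tau}E.
\]
This proves \eqref{eq:majorant}.\qed

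\subsection{Proof of Lemma~\ref{lem:time}}
The energy $\mathcal E=\|u\|_2^2+\alpha^2\|\nabla u\|_2^2$ obeys $\dot{\mathcal E}=-2\nu\|\nabla u\|_2^2$. We have $\|\nabla u\|_2\le R$, where $R=\mathcal E(0)^{1/2}/\alpha$ if $d=3$, and $R=\|\omega_0\|_2\le(1+\alpha^2)Q$ if $d=2$.

Thus $\mathcal E\ge1/2$ up to the time $t_1=1/(4\nu R^2)\in(0,\infty]$. By Poincar\'e's inequality and $\|\nabla u\|_2^2\le2d\sigma^2$, for $t<\min\{t_1,T^*\}$ we have
\[
\sigma(t)\ge\sigma_1:=(4d(1+\alpha^2))^{-1/2}.
\]
The integral is therefore at most
\[
\frac1{\beta\sigma_1}+\frac{e^{-\beta\sigma_1t_1}}\gamma\le\frac1{\beta\sigma_1}\Big(1+\frac1{\gamma t_1}\Big),
\]
where the second term is absent if $\nu=0$. Since $\gamma t_1=c_p/(4R^2(1+\alpha^2))$ does not depend on $\nu$, the lemma follows.\qed

\subsection{Proof of Lemma~\ref{lem:frame}}
Apply $\partial_t+u\cdot\nabla$ to $D^n\omega[Ge_{i_1},\dots,Ge_{i_n}]$. The derivatives falling on the frame give
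\[
\sum_{l=1}^nD^n\omega[Ge_{i_1},\dots,(\nabla u)Ge_{i_l},\dots,Ge_{i_n}].
\]
These terms cancel exactly the $n$ terms of $D^n(u\cdot\nabla\omega)$ in which $u$ is differentiated once. In each remaining product, the one contracted index is expressed in the frame $G$ at the cost of a factor $|G^{-1}|\le C$. Counting the terms as in \eqref{eq:zn}, we obtain
\[
|(\partial_t+u\cdot\nabla)D^n_G\omega|\le C|D_G^n\omega|+C|D_G^mu|+C\sum_{i=2}^m\binom mi|D_G^iu|\,|D_G^{m-i}\omega|.
\]
The flow preserves measure, and $\binom mi\,i!^s(m-i)!^s/n!^s=m^s\binom mi^{1-s}$. This gives \eqref{eq:evol}.

Now fix $t$ and $x_0$, and put $r=1/n$ and $G_0=G(t,x_0)$. On $\BB(x_0,r)$ we have $|G^{-1}G_0|\le1+C/n$ and $|G_0^{-1}G|\le1+C/n$. By \eqref{eq:frames}, for $j\le n+2$ and any function $g$,
\begin{equation}\label{eq:compare}
C^{-1}|D^j_{G_0}g|\le|D_G^jg|\le C|D^j_{G_0}g|\qquad\text{on }\BB(x_0,r).
\end{equation}
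Since $G_0$ is constant, $w=D^n_{G_0}u$ and $f=D^n_{G_0}\omega$ satisfy $(\alpha^2\Delta^2-\Delta)w=\curl f$ for each choice of the $n$ indices. Interior elliptic regularity gives
\[
\|\nabla w\|_{L^2(\BB(x_0,r/2))}\le C\|f\|_{L^2(\BB(x_0,r))}+Cr^{-1}\|w\|_{L^2(\BB(x_0,r))}.
\]
The constant is independent of $r\le1$. Indeed, after rescaling to the unit ball the equation becomes $(\Delta^2-\alpha^{-2}r^2\Delta)\tilde w=\alpha^{-2}r^3\curl\tilde f$ if $\alpha>0$, and $-\Delta\tilde w=r\curl\tilde f$ if $\alpha=0$.

Square this estimate, sum over the indices, use \eqref{eq:compare}, and integrate in $x_0$. The result is
\[
\|D_G^{n+1}u\|_2\le C\|D_G^n\omega\|_2+Cn\|D_G^nu\|_2,
\]
which is \eqref{eq:ell}. Finally, \eqref{eq:sob} follows from \eqref{eq:compare} and the Sobolev inequality
\[
|g(x_0)|\le Cr^{-d/2}\sum_{j\le2}r^j\|D^jg\|_{L^2(\BB(x_0,r))},
\]
applied to $g=f$ and to $g=w$.\qed

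\subsection{Proof of Lemma~\ref{lem:packet}}
If $\omega$ and $\omega'=\omega+\delta\zeta$ are two solutions, with $\delta>0$, then
\begin{equation}\label{eq:diff}
\partial_t\zeta+u'\cdot\nabla\zeta+\nu\RR\zeta+\KK\zeta\cdot\nabla\omega=0.
\end{equation}
Hence $\|\zeta(t)\|_2\le C\|\zeta(0)\|_2$ on $[0,T]$, with $C$ independent of $\omega'$. Since $\KK$ maps $L^2$ into $H^3\subset C^1$, the continuity statements follow. It also follows, by Fatou's lemma, that the sets
\[
\mathcal F_{\tau,R}=\{u_0\in\GG_{1,\tau_0}:\|e^{\tau\Lambda}\omega(T)\|_2\le R\}
\]
are closed.

We claim that $\tau\le\tau_0\|F_T^{-1}\|_\infty^{-1}$ at every interior point of $\mathcal F_{\tau,R}$. Granting this, every datum with $\rho_1(u(T))>\tau_0\|F_T^{-1}\|_\infty^{-1}$ lies on the boundary of some $\mathcal F_{\tau,R}$ with $\tau,R$ rational. The union of these boundaries is meager, and the lemma follows.

To prove the claim, let $u_0$ be an interior point. For $k\in\mathbb Z^2$ put $\delta=|k|^{-2}e^{-\tau_0|k|}$ and $\zeta(0)=\cos(k\cdot x)$. Then $\|u_0'-u_0\|_{1,\tau_0}\le\alpha^{-2}|k|^{-1}$, so $u_0'\in\mathcal F_{\tau,R}$ for large $|k|$. Let
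\[
Y_t=X_t^{-1},\qquad \kappa=\nu/\alpha^2,\qquad \psi=e^{-\kappa t}\cos(k\cdot Y_t).
\]
A change of variables and an integration by parts give $\|\psi\|_{H^{-1}}\le C/|k|$. The function $\zeta-\psi$ vanishes at $t=0$ and solves \eqref{eq:diff} with the right side
\[
\kappa J_\alpha\psi-\KK\psi\cdot\nabla\omega-\delta\,\KK\zeta\cdot\nabla\psi.
\]
The $L^2$ norm of this right side is $O(|k|^{-1}+\delta|k|)$. Thus $\|\zeta(T)-\psi(T)\|_2\to0$ as $|k|\to\infty$.

Fix $L>\tau_0/\tau$, and let $\Pi_k$ be the projection onto the frequencies of modulus larger than $L|k|$. Both data belong to $\mathcal F_{\tau,R}$, so
\[
\|\Pi_k\zeta(T)\|_2\le2R\,\delta^{-1}e^{-\tau L|k|}\to0.
\]
The same argument applies with the sine in place of the cosine. Hence $g_k=e^{ik\cdot Y_T}$ satisfies $\|\Pi_kg_k\|_2\to0$. For fixed $n$,
\[
\|D^ng_k\|_2\le(L|k|)^n+\|\Pi_kg_k\|_2^{1/2}\|D^{2n}g_k\|_2^{1/2}=(L^n+o(1))|k|^n.
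\]
On the other hand, if $k/|k|\to\xi$, then $|k|^{-n}|D^ng_k|\to|(\nabla Y_T)^T\xi|^n$ uniformly. Therefore $\|(\nabla Y_T)^T\xi\|_{2n}\le L$ for every $n$ and every unit vector $\xi$. Letting $n\to\infty$ gives $\|F_T^{-1}\|_\infty=\|\nabla Y_T\|_\infty\le L$. Since $L>\tau_0/\tau$ was arbitrary, the claim is proved.\qed

\begin{thebibliography}{99}
\bibitem{AM} S.~Alinhac and G.~M\'etivier, \emph{Propagation de l'analyticit\'e locale pour les solutions de l'\'equation d'Euler}, Arch. Rational Mech. Anal. 92 (1986), 287--296.
\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin, and R.~Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{BB} C.~Bardos and S.~Benachour, \emph{Domaine d'analycit\'e des solutions de l'\'equation d'Euler dans un ouvert de $\mathbb R^n$}, Ann. Scuola Norm. Sup. Pisa 4 (1977), 647--687.
\bibitem{BT} C.~Bardos and E.~S.~Titi, \emph{Loss of smoothness and energy conserving rough weak solutions for the 3d Euler equations}, Discrete Contin. Dyn. Syst. Ser. S 3 (2010), 185--197.
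\bibitem{BG} H.~Brezis and T.~Gallouet, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. 4 (1980), 677--681.
\bibitem{Bu} V.~Busuioc, \emph{On second grade fluids with vanishing viscosity}, Port. Math. 59 (2002), no.~1.
\bibitem{CN} M.~Cappiello and F.~Nicola, \emph{Some remarks on the radius of spatial analyticity for the Euler equations}, arXiv:1404.5904.
\bibitem{Ch} J.-Y.~Chemin, \emph{Perfect Incompressible Fluids}, Oxford University Press, 1998.
\bibitem{CO} D.~Cioranescu and E.~H.~Ouazar, \emph{Existence and uniqueness for fluids of second grade}, Coll\`ege de France Seminar VI, Pitman, 1984, 178--197.
\bibitem{CKV} P.~Constantin, I.~Kukavica, and V.~Vicol, \emph{Contrast between Lagrangian and Eulerian analytic regularity properties of Euler equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 1569--1588.
\bibitem{DM} R.~DiPerna and A.~Majda, \emph{Oscillations and concentrations in weak solutions of the incompressible fluid equations}, Comm. Math. Phys. 108 (1987), 667--689.
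\bibitem{DF} J.~E.~Dunn and R.~L.~Fosdick, \emph{Thermodynamics, stability, and boundedness of fluids of complexity 2 and fluids of second grade}, Arch. Rational Mech. Anal. 56 (1974), 191--252.
\bibitem{FT} C.~Foias and R.~Temam, \emph{Gevrey class regularity for the solutions of the Navier--Stokes equations}, J. Funct. Anal. 87 (1989), 359--369.
\bibitem{FV} S.~Friedlander and M.~Vishik, \emph{Instability criteria for the flow of an inviscid incompressible fluid}, Phys. Rev. Lett. 66 (1991), 2204--2206.
\bibitem{KV} I.~Kukavica and V.~Vicol, \emph{On the radius of analyticity of solutions to the three-dimensional Euler equations}, Proc. Amer. Math. Soc. 137 (2009), 669--677.
\bibitem{KV2} I.~Kukavica and V.~Vicol, \emph{On the analyticity and Gevrey-class regularity up to the boundary for the Euler equations}, Nonlinearity 24 (2011), 765--796.
\bibitem{LO} C.~D.~Levermore and M.~Oliver, \emph{Analyticity of solutions for a generalized Euler equation}, J. Differential Equations 133 (1997), 321--339.
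\bibitem{PR} M.~Paicu and G.~Raugel, \emph{Dynamics of second grade fluids: the Lagrangian approach}, in Recent Trends in Dynamical Systems, Springer, 2013.
\bibitem{PV} M.~Paicu and V.~Vicol, \emph{Analyticity and Gevrey-class regularity for the second-grade fluid equations}, J. Math. Fluid Mech. 13 (2011), 533--555; arXiv:0912.1327.
\end{thebibliography}

\end{document}
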